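\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gr}{\mathcal{S}_{M,r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The exact order of accuracy of empirical projections\\ of deformed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=C+E$, where $C$ is a deterministic $M\times M$-matrix and $E$ has independent centered entries with variance $\sigma^2$ and bounded kurtosis. We study the expected excess in squared Hilbert--Schmidt norm of the best empirical rank-$r$ projection of $X$ over the best deterministic one. This excess is determined up to constant factors, for every $C$, $M$, $r$ and $\sigma$, by an explicit function of the singular values of $C$. No condition on rank, amplitude or spectral gaps is imposed. The result replaces the upper bounds of Rohde and Jurczak by a two-sided estimate. For Gaussian noise, the infimum of the excess over $C$ is shown to equal $\sigma^2r(M-r)$, which proves a conjecture of Rohde. Rectangular matrices and Gaussian empirical covariance matrices are treated as well.
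\end{abstract}

\section{Introduction}
A noisy matrix keeps more of its energy when projected onto its own leading singular vectors than when projected onto a subspace fixed in advance. For a standard Gaussian $M\times M$-matrix and projections of rank one, the law of Bai and Yin (1993) gives $4M(1+o(1))$ in the first case, against $M$ in the second. We ask how this surplus depends on the mean of the matrix. Consider
\begin{equation}\label{model}
X=C+E,\qquad C\in\R^{M\times N},\quad 2\le M\le N,
\end{equation}
where $C$ is deterministic and the entries of $E$ are independent with
\[
\E E_{lk}=0,\qquad \E E_{lk}^2=\sigma^2>0,\qquad \E E_{lk}^4\le\kappa\sigma^4 .
\]
For $1\le r<M$, let $\Gr$ be the set of orthogonal rank-$r$ projections of $\R^M$. Let $\hat\pi_r$ maximize $\|\pi X\|_{S_2}$ and let $\pi_r$ maximize $\|\pi C\|_{S_2}$ over $\pi\in\Gr$. The accuracy of the empirical projection is
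\[
\delta_C:=\E\|\hat\pi_rX\|_{S_2}^2-\E\|\pi_rX\|_{S_2}^2=\sum_{i=1}^r\E\big(\hat\lambda_i^2-\lambda_i^2-\sigma^2N\big),
\]
where $\hat\lambda_1\ge\dots\ge\hat\lambda_M$ and $\lambda_1\ge\dots\ge\lambda_M$ are the singular values of $X$ and $C$. It is the bias of the natural estimator of $\lambda_1^2+\dots+\lambda_r^2$.

This quantity was introduced by Rohde (2011) for $N=M$ and Gaussian noise. Her main result, Theorem 5.1, is an upper bound obtained by slicing and chaining on $\Gr$. Jurczak (2015, Theorem 3) extended it to iid entries with finite fourth moment and to all $r$, in the form
\begin{equation}\label{old}
\delta_C\lesssim\sigma^2r(M-r)\min\Bigg\{1+\frac{\lambda_1}{\sigma\sqrt M},\ \frac{\lambda_1^2}{\lambda_r^2-\lambda_{r+1}^2},\ \frac{\lambda_1^2}{\lambda_r^2}+\frac{\lambda_1}{\sigma\lambda_r}\bigg(\frac{\sum_{k=r+1}^{2r}\lambda_k^2}{r(M-r)}\bigg)^{1/2}\Bigg\}.
\end{equation}
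Rohde showed that this order is attained by certain prototypes. She also conjectured, in her display (6.3), that $\inf_C\delta_C\gtrsim\delta_0$, and proved this for $r=1$ and large $M$. Two questions remain.
\begin{itemize}
\item[(A)] What is the order of $\delta_C$ for an arbitrary given matrix $C$?
\item[(B)] What is the smallest possible value of $\delta_C$?
\end{itemize}

The answer to (A) involves one auxiliary number. Let
\[
g_k:=\lambda_k^2-\lambda_{r+1}^2\quad(k\le r),\qquad g_k:=\lambda_r^2-\lambda_k^2\quad(k>r)
\]
be the distance of $\lambda_k^2$ from the other side of the cut. With $1/0:=\infty$, let $\eta$ be the smallest non-negative number such that
\begin{equation}\label{eta}
\sum_{k=1}^M\frac{\sigma^2(\lambda_r^2+\sigma^2N)}{(g_k+\eta)^2}\le1 .
\end{equation}
For square matrices our findings read as follows.

\begin{theorem}[Exact order]\label{square}
Let $N=M$. For every $C$, every $1\le r<M$ and every $\sigma>0$,
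\[
\delta_C\ \sim\ \sigma^2r(M-r)+\sigma^2\sum_{i\le r<j}\frac{\lambda_j^2}{\lambda_i^2-\lambda_j^2+\eta},
\]
where the constants in both directions depend on $\kappa$ only.
\end{theorem}

\begin{theorem}[Best possible accuracy]\label{inf}
Let $E$ be Gaussian. For all $1\le r<M\le N$,
\[
\inf_{C\in\R^{M\times N}}\delta_C=\sigma^2r(M-r).
\]
If $N=M$, then $\inf_C\delta_C\ge\delta_0/4$.
\end{theorem}

These results relate to earlier work in the following way.
\begin{itemize}
\item Being two-sided, Theorem \ref{square} contains (\ref{old}) and cannot be improved beyond constants for any $C$. The bound (\ref{old}) can exceed the truth by a power of $M$ or $r$, or by a factor exponential in $r$; see Section \ref{spectra}.
\item Sums of inverse spectral gaps are classical in second-order perturbation theory; see Lawley (1956) for covariance matrices. Here they are shown to give the right order outside the perturbative regime too, once $\eta$ is added to every gap.
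\item For empirical covariance matrices, Rei\ss{} and Wahl (2020) use related weighted gap sums in upper bounds on the excess risk of principal component analysis, and Wahl (2021) proves information-theoretic lower bounds for that risk. Dinh, Le and Ho (2026) find the asymptotic eigenvalue displacement of a separated leading block of bounded size. Theorem \ref{cov} gives the order of the bias for every covariance matrix, and so supplies the Wishart analogue anticipated in Rohde's introduction.
\item We need a Chevet-type inequality under a fourth moment assumption (Lemma \ref{chevet}). It extends a bound of Lata{\l}a (2005) for matrices with uniformly bounded fourth moments, and one of Vershynin (2011), who treats one deterministic factor and assumes $4+\eps$ moments.
\end{itemize}

Section \ref{pre} contains notation and deterministic estimates, and Section \ref{centered} bounds the centered part of $XX'$. The main result, which covers rectangular matrices, is stated in Section \ref{mainsec}. Section \ref{lowersec} proves Theorem \ref{inf}, and Section \ref{stat} discusses statistical consequences. The longer proofs are deferred to Sections \ref{proofupper}--\ref{proofcov}.

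\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $\lesssim$ for inequality up to a constant depending only on $\kappa$, unless stated otherwise, and $\sim$ if this holds in both directions. The Schatten norms are $\|\cdot\|_{S_p}$, the spectral norm is $\|\cdot\|$, and $\langle Y,Z\rangle=\tr(Y'Z)$. For a random matrix, $\|Y\|_{L_p}:=(\E\|Y\|^p)^{1/p}$. The index $i$ always ranges over $I=\{1,\dots,r\}$ and $j$ over $J=\{r+1,\dots,M\}$. For a symmetric matrix $V$, we denote by $V_T$ the principal submatrix on an index set $T$, by $V_{IJ}$ the off-diagonal block, and by $\mu_+(V)$ the positive part of the largest eigenvalue. Scalars are identified with multiples of the identity, and $\id_r=\diag(1,\dots,1,0,\dots,0)$ has rank $r$. By homogeneity, \emph{we take $\sigma=1$ in all proofs}.

\subsection{Basic observations about $\delta_C$}
For symmetric $V\in\R^{M\times M}$ put
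\[
\Gamma(V):=\max_{P\in\Gr}\langle V,P-\id_r\rangle .
\]
This functional is non-negative and subadditive. Since $\|P-\id_r\|\le1$, it satisfies $\Gamma(V)\le\|V\|_{S_1}$. Write $CC'=UAU'$ with $U$ orthogonal, $A=\diag(a_1,\dots,a_M)$ and $a_k=\lambda_k^2$. Then
\begin{equation}\label{rep}
\delta_C=\E\,\Gamma(A+W),\qquad W:=U'(XX'-\E XX')U .
\end{equation}

The first lemma reduces upper bounds to largest eigenvalues. Its first step, centering the compensation term at a point between the two groups of eigenvalues, is also used by Rei\ss{} and Wahl (2020).

\begin{lemma}\label{detupper}
Let $D=\diag(d_1,\dots,d_M)$ with $d_i>d_j$ for all $i,j$, let $V$ be symmetric and let $0<\eps<1/2$. Then
\[
\Gamma(D+V)\le\frac1{1-2\eps}\sum_{i,j}\frac{V_{ij}^2}{d_i-d_j}+\sum_i\mu_+\big(V_J-\eps(d_i-D_J)\big)+\sum_j\mu_+\big(-V_I-\eps(D_I-d_j)\big).
\]
\end{lemma}

\begin{proof}
Write $P\in\Gr$ as $P=\left(\begin{smallmatrix}1-Q_1&B\\B'&Q_2\end{smallmatrix}\right)$. Then $0\preceq Q_1,Q_2\preceq1$ and $\tr Q_1=\tr Q_2$. Moreover, $P^2=P$ gives $BB'\preceq Q_1$ and $B'B\preceq Q_2$. Split $D+V$ into the three matrices
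\[
(1-2\eps)D+\begin{pmatrix}0&V_{IJ}\\V_{IJ}'&0\end{pmatrix},\qquad \eps D+\begin{pmatrix}0&0\\0&V_J\end{pmatrix},\qquad \eps D+\begin{pmatrix}V_I&0\\0&0\end{pmatrix}.
\]
For $d\in[\max_jd_j,\min_id_i]$ we have
\[
\langle D,\id_r-P\rangle=\langle D_I-d,Q_1\rangle+\langle d-D_J,Q_2\rangle\ge\sum_{i,j}(d_i-d_j)B_{ij}^2 .
\]
So the inner product of the first matrix with $P-\id_r$ is at most $\sum_{i,j}\{2V_{ij}B_{ij}-(1-2\eps)(d_i-d_j)B_{ij}^2\}$. Maximizing over each $B_{ij}$ gives the first term. Let $\vartheta$ be the largest eigenvalue of $\eps D_J+V_J$. The second matrix contributes at most
\[
\vartheta\tr Q_2-\eps\langle D_I,Q_1\rangle=\sum_i(\vartheta-\eps d_i)(Q_1)_{ii}\le\sum_i(\vartheta-\eps d_i)_+ ,
\]
which is the second term. If $\vartheta'$ is the smallest eigenvalue of $\eps D_I+V_I$, the third matrix contributes at most $\eps\langle D_J,Q_2\rangle-\vartheta'\tr Q_1\le\sum_j(\eps d_j-\vartheta')_+$.
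\end{proof}

\begin{lemma}\label{detlower}
Let $V$ be symmetric and let $B\in\R^{I\times J}$ with $\|B\|\le1/2$. Then
\[
\Gamma(V)\ge2\langle V_{IJ},B\rangle-2\mathcal Q_V(B),\qquad\text{where }\ \mathcal Q_V(B):=\langle V_I,BB'\rangle-\langle V_J,B'B\rangle .
\]
\end{lemma}

\begin{proof}
Let $P=\left(\begin{smallmatrix}1-2BB'&B\\B'&2B'B\end{smallmatrix}\right)$. A singular value decomposition of $B$ splits $P$ into diagonal entries $0$ or $1$ and $2\times2$-blocks with trace $1$ and determinant $s^2(1-4s^2)\ge0$, where $s$ is a singular value of $B$. Hence $0\preceq P\preceq1$ and $\tr P=r$. So $P$ lies in the convex hull of $\Gr$, and $\Gamma(V)\ge\langle V,P-\id_r\rangle$.
\end{proof}

\subsection{Regularized gaps}\label{gaps}
Let $a_1\ge\dots\ge a_M$ and $w>0$ be arbitrary. Put $g_i=a_i-a_{r+1}$ and $g_j=a_r-a_j$. Let $\eta\ge0$ be minimal with $w\sum_k(g_k+\eta)^{-2}\le1$, and define
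\[
h_k:=g_k+\eta,\qquad \Delta_{ij}:=a_i-a_j+\eta,\qquad \Phi:=\sum_{i,j}\frac w{\Delta_{ij}} .
\]
Clearly
\begin{equation}\label{hk}
\eta\le\sqrt{wM},\qquad 0<\max(h_i,h_j)\le\Delta_{ij}\le h_i+h_j .
\end{equation}

\begin{lemma}\label{shift}
(i) $\Phi\le r(M-r)\sqrt{2w/M}$.

(ii) There are numbers $\tilde a_i\ge a_i$ and $\tilde a_j\le a_j$ with $\tilde a_i-\tilde a_j\ge\Delta_{ij}/2$ for all $i,j$ and $\sum_k|\tilde a_k-a_k|\le4\Phi$.
\end{lemma}

\begin{proof}
(i) By (\ref{hk}) and the Cauchy--Schwarz inequality, $\Phi\le rw\sum_jh_j^{-1}\le r\sqrt{w(M-r)}$. In the same way $\Phi\le(M-r)\sqrt{wr}$. Now use $\max(r,M-r)\ge M/2$.

(ii) If $\eta=0$, take $\tilde a=a$. Otherwise $w\sum_kh_k^{-2}=1$. Suppose that $w\sum_jh_j^{-2}\ge1/2$. Increase by $\eta$ those $a_i$ with $a_i\le a_r+\eta$, and leave all other values unchanged. An unchanged $a_i$ satisfies $a_i-a_j>\eta$, so $\tilde a_i-\tilde a_j\ge\Delta_{ij}/2$ in all cases. For a changed $a_i$ we have $\Delta_{ij}\le2h_j$, and therefore
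\[
\eta\le2\sum_j\frac{w\eta}{h_j^2}\le2\sum_j\frac w{h_j}\le4\sum_j\frac w{\Delta_{ij}} .
\]
Sum over $i$. If instead $w\sum_ih_i^{-2}\ge1/2$, decrease by $\eta$ those $a_j$ with $a_j\ge a_{r+1}-\eta$, and exchange the roles of $i$ and $j$.
\end{proof}

\section{Weighted norm bounds for the centered matrix}\label{centered}

We use two standard facts about a matrix $G$ with iid standard Gaussian entries. The first is the inequality of Chevet (1978) and Gordon (1985),
\begin{equation}\label{gordon}
\E\|H_1GH_2\|\le\|H_1\|\|H_2\|_{S_2}+\|H_1\|_{S_2}\|H_2\| .
\end{equation}
The second is Gaussian concentration: a $1$-Lipschitz function of $G$ has variance at most $1$ and deviates from its mean by $O(\sqrt p)$ in $L_p$. For this, and for symmetrization and contraction, see Ledoux and Talagrand (1991).

The next lemma extends (\ref{gordon}) to heavy tails. Its proof uses Lindeberg's replacement method with matching moments, in the spirit of Tao and Vu (2011).

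\begin{lemma}\label{chevet}
Let $\xi$ be a matrix with independent centered entries and $\E\xi_{lk}^4\le1$. For all deterministic $H_1,H_2$ of compatible sizes, with an absolute constant,
\[
\|H_1\xi H_2\|_{L_4}\lesssim\|H_1\|\|H_2\|_{S_2}+\|H_1\|_{S_2}\|H_2\| .
\]
\end{lemma}

\begin{proof}
Normalize $\|H_1\|=\|H_2\|=1$ and put $n=\max(\|H_1\|_{S_2}^2,\|H_2\|_{S_2}^2)\ge1$. We have to prove the bound $O(\sqrt n)$. By symmetrization we may assume that the entries are symmetric. Let $x_l$ be the columns of $H_1$ and $y_k'$ the rows of $H_2$. For $\alpha=(l,k)$ put $Z_\alpha=x_ly_k'$ and $z_\alpha=|x_l||y_k|\le1$. Then $H_1\xi H_2=\sum_\alpha\xi_\alpha Z_\alpha$ and $\sum_\alpha z_\alpha^2\le n^2$.

\emph{Large entries.} Let $\zeta_\alpha=\xi_\alpha\one\{|\xi_\alpha|>n^{1/4}\}$, so that $\E\zeta_\alpha^2\le n^{-1/2}$, and let $Y=\sum_\alpha\zeta_\alpha Z_\alpha$. Expanding $\E\tr(YY')^2$ gives
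\[
\E\|Y\|_{S_4}^4\le\sum_\alpha z_\alpha^4+\frac1n\sum_{l,m,k,t}\Big(\langle x_l,x_m\rangle^2|y_k|^2|y_t|^2+|x_l|^2|x_m|^2\langle y_k,y_t\rangle^2+\langle x_l,x_m\rangle^2\langle y_k,y_t\rangle^2\Big).
\]
Since $\sum_{l,m}\langle x_l,x_m\rangle^2=\|H_1\|_{S_4}^4\le n$, and likewise for $H_2$, this is at most $4n^2$.

\emph{Small entries.} Let $\theta_\alpha=\xi_\alpha-\zeta_\alpha+\eps_\alpha$ with independent random signs $\eps_\alpha$. By Jensen's inequality it suffices to bound $\sum_\alpha\theta_\alpha Z_\alpha$. We have $|\theta_\alpha|\le2n^{1/4}$, $\E\theta_\alpha^2\ge1$ and $\E\theta_\alpha^4\le8$. Let $\tilde\theta_\alpha$ be independent symmetric variables with
\[
\tilde\theta_\alpha^2\in\big\{0,\ \E\theta_\alpha^4/\E\theta_\alpha^2\big\},\qquad\P(\tilde\theta_\alpha\ne0)=(\E\theta_\alpha^2)^2/\E\theta_\alpha^4 .
\]
Then $|\tilde\theta_\alpha|\le\sqrt8$, and the first five moments of $\theta_\alpha$ and $\tilde\theta_\alpha$ agree. For $m\ge6$,
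\[
|\E\theta_\alpha^m-\E\tilde\theta_\alpha^m|\le8(3n^{1/4})^{m-4}\le(3n^{1/4})^m/n .
\]
Let $p$ be the smallest even integer with $p\ge6+\log n$. Put $R=3pn^{5/12}\lesssim\sqrt n$ and $f(Y)=\|Y\|_{S_p}^p+R^p$. The map $s\mapsto f(Y+sZ_\alpha)$ is a polynomial. By H\"older's inequality for Schatten norms, its coefficient of order $m\ge6$ is bounded in modulus by
\[
\binom pm\|Y\|_{S_p}^{p-m}z_\alpha^m\le\frac{(p/R)^m}{m!}\,z_\alpha^2f(Y).
\]
If $Y$ is independent of $\theta_\alpha$ and $\tilde\theta_\alpha$, it follows that
\[
\E f(Y+\theta_\alpha Z_\alpha)-\E f(Y+\tilde\theta_\alpha Z_\alpha)\le\frac{z_\alpha^2}n\,\E f(Y)\sum_{m\ge6}\frac{n^{-m/6}}{m!}\le\frac{z_\alpha^2}{n^2}\,\E f(Y+\tilde\theta_\alpha Z_\alpha),
\]
where the last step uses the convexity of $f$. Replacing the entries one at a time yields
\[
\E f(H_1\theta H_2)\le\prod_\alpha(1+z_\alpha^2/n^2)\,\E f(H_1\tilde\theta H_2)\le\mathrm e\,\E f\big(\sqrt{4\pi}\,H_1GH_2\big),
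\]
by the contraction principle and the comparison of random signs with Gaussians. The spectral and Hilbert--Schmidt norms of $H_1GH_2$ are $1$-Lipschitz in $G$, with means at most $2\sqrt n$ and $n$. Their $L_p$-norms are therefore $O(\sqrt n)$ and $O(n)$. From $\|Y\|_{S_p}^p\le\|Y\|^{p-2}\|Y\|_{S_2}^2$ and H\"older's inequality we get $(\E\|H_1GH_2\|_{S_p}^p)^{1/p}\lesssim n^{1/2+1/p}\lesssim\sqrt n$. Hence $\|H_1\theta H_2\|_{L_p}\lesssim\sqrt n$.
\end{proof}

Let $\mathcal D$ be the diagonal part of $EE'$. The matrix in (\ref{rep}) is $W=W^{(1)}+W^{(2)}+W^{(3)}$, where
\[
W^{(1)}=U'(CE'+EC')U,\qquad W^{(2)}=U'(EE'-\mathcal D)U,\qquad W^{(3)}=U'(\mathcal D-N)U .
\]

\begin{proposition}\label{weighted}
Let $L=(A+N)^{1/2}$. For every diagonal $M\times M$-matrix $F$,
\begin{align}
\|FW^{(1)}F\|_{L_4}&\lesssim\|FL\|\|F\|_{S_2}+\|FL\|_{S_2}\|F\|,\label{w1}\\
\|FW^{(2)}F\|_{L_4}&\lesssim\sqrt N\,\|F\|\|F\|_{S_2},\label{w2}\\
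\|FW^{(3)}F\|_{L_2}&\lesssim\sqrt N\,\|F\|_{S_4}^2.\label{w3}
\end{align}
\end{proposition}

\begin{proof}
Put $H=FU'$. Lemma \ref{chevet} with $H_1=H$ and $H_2=C'H'$ gives (\ref{w1}), because $H_2'H_2=FAF\preceq FL^2F$.

For (\ref{w2}) we use the usual decoupling by a random partition. Let $\Pi$ be diagonal with independent Bernoulli$(1/2)$ entries. Then $EE'-\mathcal D$ is the average of $4\Pi EE'(1-\Pi)$ over $\Pi$. For fixed $\Pi$, the matrix $Y=E'(1-\Pi)H'$ is independent of $\Pi E$. Applying Lemma \ref{chevet} conditionally,
\[
\|H\Pi EY\|_{L_4}\lesssim\|F\|\big(\E\|Y\|_{S_2}^4\big)^{1/4}+\|F\|_{S_2}\|Y\|_{L_4}.
\]
Each entry of $Y$ is a linear form in the entries of $E$, so its $L_4$-norm is at most $(\kappa+3)^{1/4}$ times its $L_2$-norm. Minkowski's inequality gives $(\E\|Y\|_{S_2}^4)^{1/4}\lesssim\sqrt N\|F\|_{S_2}$. By Lemma \ref{chevet} again, $\|Y\|_{L_4}\lesssim\sqrt N\|F\|+\|F\|_{S_2}\le2\sqrt N\|F\|$, as $M\le N$. This proves (\ref{w2}).

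Finally, the diagonal entries of $\mathcal D-N$ are independent and centered with variance at most $\kappa N$. Hence $\E\|FW^{(3)}F\|_{S_2}^2\le\kappa N\sum_l(H'H)_{ll}^2\le\kappa N\|F\|_{S_4}^4$.
\end{proof}

Let $A=\diag(a_1,\dots,a_M)$ with $a_1\ge\dots\ge a_M\ge0$, and let $N\ge M$. We call a random symmetric matrix $W$ \emph{admissible} if it is a sum of three matrices satisfying (\ref{w1})--(\ref{w3}). Taking for $F$ a coordinate projection, we see that an admissible $W$ satisfies
\begin{equation}\label{sub}
\E\|W_T\|^2\lesssim|T|\max_{k\in T}(a_k+N)\qquad\text{for all }T\subset\{1,\dots,M\}.
\end{equation}

\section{The main result: a two-sided bound for all matrices $C$}\label{mainsec}

With $\eta$ from (\ref{eta}), define
\[
\Psi:=\sigma^2\sum_{i\le r<j}\frac{\lambda_i^2+\lambda_j^2+\sigma^2N}{\lambda_i^2-\lambda_j^2+\eta}.
\]
For Gaussian noise, $\sigma^2$ times the numerator is the variance of the entry $(i,j)$ of $U'XX'U$. So $\Psi$ is the second-order perturbation term with regularized denominators. We also need the number
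\[
\nu:=\min_{l,k}\ \inf_{\alpha,\beta\in\R}\E\big|(E_{lk}/\sigma)^2-\alpha-\beta E_{lk}/\sigma\big|\in[0,1].
\]
It vanishes exactly if some entry takes only two values.

\begin{theorem}\label{main}
In model (\ref{model}), the following holds for all $C$ and all $1\le r<M\le N$.
\begin{itemize}
\item[(i)] $\delta_C\lesssim\Psi$.
\item[(ii)] If $N\le\rho M$, then $\delta_C\ge c\,\Psi$ with $c=c(\kappa,\rho)>0$.
\item[(iii)] If $\nu>0$, then $\delta_C\ge c\,\Psi$ with $c=c(\kappa,\nu)>0$, whatever the ratio $N/M$.
\end{itemize}
In particular, for Gaussian noise $\delta_C\sim\Psi$ with absolute constants.
\end{theorem}

\begin{remark}
(a) The assumption $M\le N$ costs nothing. If $M>N\ge r$, then $\delta_C=\delta_{C'}+\sigma^2r(M-N)$, and if $M>r\ge N$, then $\delta_C=\sigma^2N(M-r)$.

(b) No moment of order less than four suffices in (i). Take $C=0$, $r=1$, $N=M$ and iid entries with tails of order $t^{-\gamma}$, $2<\gamma<4$. Then $\delta_0+\sigma^2M\ge\E\max_{l,k}E_{lk}^2$, which is of order $M^{4/\gamma}$, while $\Psi$ is of order $M$.

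(c) The assumptions of (ii) and (iii) cannot both be dropped; see Section \ref{twopoint}.
\end{remark}

The proof is given in Sections \ref{proofupper} and \ref{prooflower}. For $\sigma=1$ we use the notation of Section \ref{gaps} with
\[
w=a_r+N,\qquad v_{ij}:=a_i+a_j+N\ge w,\qquad\text{so that}\quad\Psi=\sum_{i,j}v_{ij}/\Delta_{ij}.
\]
Since $w\ge M$, (\ref{hk}) gives $\eta\le w$. Hence $\Delta_{ij}+w\le a_i+2w\le3v_{ij}$. Also $v_{ij}\le\Delta_{ij}+2w$, and thus
\begin{equation}\label{equiv}
\frac13\Big(1+\frac w{\Delta_{ij}}\Big)\le\frac{v_{ij}}{\Delta_{ij}}\le2\Big(1+\frac w{\Delta_{ij}}\Big),\qquad\Psi\sim r(M-r)+\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{square}]
Let $N=M$ and $\Theta=\sum_{i,j}a_j/\Delta_{ij}$. We have $\Psi\ge\Theta$, and $\Psi\ge r(M-r)/3$ by (\ref{equiv}). Conversely, $\Psi\le r(M-r)+2\Theta+M\Phi/w$, and $M\Phi/w\le\sqrt2\,r(M-r)$ by Lemma \ref{shift}(i). Apply Theorem \ref{main}(i) and (ii).
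\end{proof}

One consequence is that $\lambda_1$ can be removed from (\ref{old}) altogether.

\begin{corollary}\label{cor}
If $N=M$, then, with $0/0:=0$,
\[
\sigma^2r(M-r)\lesssim\delta_C\lesssim\sigma^2r(M-r)\bigg\{1+\min\bigg(\frac{\lambda_{r+1}^2}{\lambda_r^2-\lambda_{r+1}^2},\ \frac{\lambda_{r+1}}{\sigma\sqrt M}\bigg)\bigg\}.
\]
\end{corollary}

\begin{proof}
Use $\Delta_{ij}\ge a_r-a_{r+1}$ for the first entry of the minimum. For the second, Lemma \ref{shift}(i) gives $\Theta\le a_{r+1}\Phi/w\le r(M-r)\sqrt{2a_{r+1}/M}$.
\end{proof}

\section{Lower bounds}\label{lowersec}

\subsection{The smallest value for Gaussian noise}

\begin{proof}[Proof of Theorem \ref{inf}]
By orthogonal invariance we may assume $\pi_r=\id_r$. Let $X_1$ consist of the first $r$ rows of $X$, and $X_2=C_2+E_2$ of the others. Almost surely $X_1$ has rank $r$. Let $\Pi$ be the projection of $\R^N$ onto its row space. Since $\Pi$ has rank $r$,
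\begin{equation}\label{row}
\sum_{i}\hat\lambda_i^2\ge\|X\Pi\|_{S_2}^2=\|X_1\|_{S_2}^2+\|X_2\Pi\|_{S_2}^2 .
\end{equation}
As $\Pi$ is independent of $E_2$, we obtain $\delta_C\ge\E\|C_2\Pi\|_{S_2}^2+r(M-r)\ge r(M-r)$.

Now let $C$ have entries $C_{ii}=\alpha$ for $i\le r$ and zeros elsewhere. Then $\E W_{ij}^2=\alpha^2+N$, and $\E\|W\|^4=O(\alpha^4)$ as $\alpha\to\infty$. Lemma \ref{detupper} gives
\[
\delta_C\le\frac{r(M-r)}{1-2\eps}\cdot\frac{\alpha^2+N}{\alpha^2}+M\,\E(\|W\|-\eps\alpha^2)_+ .
\]
The last expectation is at most $\E\|W\|^4/(\eps\alpha^2)^3$, which tends to zero. Letting $\alpha\to\infty$ and then $\eps\to0$ identifies the infimum.

It remains to show $\delta_0\le4r(M-r)$ for $N=M$. If $4r\ge M$, then $\delta_0\le\E\|E\|_{S_2}^2-rM=M(M-r)\le4r(M-r)$. If $4r\le M-1$, then (\ref{gordon}) and the variance bound give $\E\|E\|^2\le4M+1$, whence $\delta_0\le r(3M+1)\le4r(M-r)$.
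\end{proof}

\begin{remark}
The case $r=1$, $M\to\infty$ shows that $1/4$ cannot be replaced by any constant larger than $1/3$. We do not determine the best constant within this range.
\end{remark}

\subsection{Two-valued noise in very wide matrices}\label{twopoint}
Let $M=2$, $r=1$, and let $X$ have iid entries $\pm1$ with mean $m\in(0,1)$. Then $\sigma^2=1-m^2$, $\lambda_1^2=2Nm^2$ and $\hat\lambda_1^2=N+|S|$, where $S$ is the inner product of the two rows. Since $\E S=Nm^2$, Hoeffding's inequality gives
\[
\delta_C=\E|S|-\E S\le2N\exp(-Nm^4/2)\longrightarrow0\qquad(N\to\infty),
\]
whereas $\Psi\ge\sigma^2/3$. So the lower bound can fail when $\nu=0$ and $N/M$ is unbounded. Dinh, Le and Ho (2026) observe a related degeneracy for eigenvectors of rotated Rademacher samples.

\section{Consequences for statistical estimation problems}\label{stat}

\subsection{Favorable and unfavorable spectra}\label{spectra}
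Let $N=M$. Theorem \ref{square} describes the bias of $\sum_{i\le r}\hat\lambda_i^2-\sigma^2rM$ as an estimator of $\sum_{i\le r}\lambda_i^2$. We give three examples.

\emph{Low rank or a relative gap.} If $\lambda_{r+1}\le\lambda_r/2$, in particular if $\operatorname{rank}(C)\le r$, then $\delta_C\sim\sigma^2r(M-r)$ by Corollary \ref{cor}. The ratio $\lambda_1/\lambda_r$ plays no role. For $\lambda_k=\alpha2^{-k}$ and large $\alpha$, the bound (\ref{old}) is too large by a factor of order $4^r$.

\emph{Polynomial decay.} Let $\lambda_k=\alpha k^{-\beta}$ with $\beta>0$, and let $r\le M/2$. Then
\[
\frac{\lambda_j^2}{\lambda_i^2-\lambda_j^2}\le\frac1{2\beta\log(j/i)}\le\frac1{2\beta}\Big(1+\frac r{j-i}\Big),\qquad\sum_{i,j}\frac1{j-i}\le M .
\]
So $\delta_C\sim\sigma^2rM$ for every $\alpha$, with constants depending also on $\beta$. For large $\alpha$, (\ref{old}) gives only $\sigma^2r^{2\beta+2}M$.

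\emph{A cluster at the cut.} Let $\lambda_k=\alpha$ for $r-p<k\le r+q$, where $p,q\ge1$, and let all other singular values lie outside $(\alpha/2,2\alpha)$. Then
\[
\delta_C\sim\sigma^2r(M-r)+\sigma\alpha\,\frac{pq}{\sqrt{p+q}} .
\]
Indeed, if $\alpha^2\le8\sigma^2M$, both sides are of order $\sigma^2r(M-r)$. Otherwise the indices outside the cluster contribute at most $1/4$ to (\ref{eta}), so that $\eta\sim\sigma\alpha\sqrt{p+q}$. Each pair $(i,j)$ not contained in the cluster then contributes at most $4/3$ to the sum in Theorem \ref{square}. For $r=p=q=1$ the order is $\sigma^2M+\sigma\alpha$, while (\ref{old}) gives $\sigma^2M+\sigma\alpha\sqrt M$.

\subsection{Empirical covariance matrices}
Let $Y_1,\dots,Y_n$ be independent $\mathcal N(0,\Sigma)$ vectors in $\R^M$, and let $\hat\Sigma=n^{-1}\sum_kY_kY_k'$. Denote the ordered eigenvalues of $\Sigma$ and $\hat\Sigma$ by $a_k$ and $\hat a_k$. Let $1\le r<M$. The bias of the variance explained by $r$ principal components is
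\[
\delta^{\mathrm{cov}}:=\sum_{i\le r}(\E\hat a_i-a_i).
\]
It equals $\sum_{j>r}a_j$ if $r\ge n$ or $a_r=0$. Otherwise put $T=\{k:a_r/2\le a_k\le2a_r\}$ and $w=2a_r^2/n$. Let $\eta_T\ge0$ be minimal with $w\sum_{k\in T}(g_k+\eta_T)^{-2}\le1$, where $g_k$ is defined as in Section \ref{gaps}.

\begin{theorem}\label{cov}
If $r<n$ and $a_r>0$, then, with absolute constants,
\[
\delta^{\mathrm{cov}}\sim\frac rn\sum_{j>r}a_j+\sum_{\substack{i\le r<j\\ i,j\in T}}\frac{w}{a_i-a_j+\eta_T}.
\]
\end{theorem}

The proof is given in Section \ref{proofcov}.

\section{Proof of Theorem \ref{main}(i)}\label{proofupper}

In this section $W$ is any admissible matrix, and the constants depend only on those in (\ref{w1})--(\ref{w3}). As before, $w=a_r+N$.

\subsection{The diagonal blocks}

\begin{lemma}\label{edge}
Let $T\subset\{1,\dots,M\}$ and $D=\diag(d_k)_{k\in T}$, where $d_k>0$ and $a_k+N\le w+6d_k$. Then
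\[
\E\,\mu_+(\pm W_T-D)\lesssim m:=\sum_{k\in T}\Big(1+\frac w{d_k}\Big).
\]
\end{lemma}

\begin{proof}
For $t>0$, let $F$ be diagonal with entries $(d_k+t)^{-1/2}$ on $T$ and zero elsewhere. If $\mu_+(\pm W_T-D)>t$, then $\|FWF\|>1$. The assumptions give
\[
\|F\|^2\le\frac1t,\qquad\|FL\|_{S_2}^2\le6m,\qquad\|FL\|^2\le6+\frac wt,\qquad\|F\|_{S_2}^2\le\min\Big(\frac mt,\frac mw\Big).
\]
Since also $\sqrt N\|F\|\le\|FL\|$, the right-hand sides of (\ref{w1}) and (\ref{w2}) are $O(\sqrt{m/t})$. By Markov's inequality,
\[
\P\big(\mu_+(\pm W_T-D)>t\big)\lesssim\frac{m^2}{t^2}+N\sum_{k\in T}\frac1{(d_k+t)^2}.
\]
Integrating over $t>m$ bounds the expectation by a multiple of $m+N\sum_k1/d_k\le2m$.
\end{proof}

\subsection{Opening the gap}
Let $\overline W$ be $W$ with its two off-diagonal blocks set to zero. By (\ref{rep}), the first bound below is Theorem \ref{main}(i). The second is needed for the lower bound.

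\begin{proposition}\label{upper}
$\E\,\Gamma(A+W)\lesssim\Psi$ and $\E\,\Gamma(A-\overline W)\lesssim\Psi$.
\end{proposition}

\begin{proof}
Let $V$ be $W$ or $-\overline W$, and let $\tilde A=\diag(\tilde a_k)$ be as in Lemma \ref{shift}(ii). Then $\Gamma(A+V)\le4\Phi+\Gamma(\tilde A+V)$. Apply Lemma \ref{detupper} with $\eps=1/3$, and use $\tilde a_i-\tilde a_j\ge\Delta_{ij}/2$ and the monotonicity of $\mu_+$:
\[
\Gamma(\tilde A+V)\le6\sum_{i,j}\frac{W_{ij}^2}{\Delta_{ij}}+\sum_i\mu_+\big(V_J-\diag(\Delta_{ij}/6)_{j\in J}\big)+\sum_j\mu_+\big(-V_I-\diag(\Delta_{ij}/6)_{i\in I}\big).
\]
By (\ref{sub}), $\E W_{ij}^2\lesssim v_{ij}$, so the first sum has expectation $\lesssim\Psi$. Lemma \ref{edge} applies to every other term, because $a_j+N\le w$ and $a_i+N\le w+\Delta_{ij}$. The last two sums therefore have expectation $\lesssim\sum_{i,j}(1+w/\Delta_{ij})$. Conclude with (\ref{equiv}).
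\end{proof}

\section{Proof of Theorem \ref{main}(ii) and (iii)}\label{prooflower}

\subsection{A test matrix}
We insert a weighted copy of $W_{IJ}$ into Lemma \ref{detlower}. The diagonal blocks of $W$ may depend on $W_{IJ}$, but they enter only at second order and can be absorbed by the upper bound.

\begin{proposition}\label{lower}
Let $W$ be admissible, and suppose that for some $\gamma>0$
\begin{equation}\label{nondeg}
\sum_{i,j}\frac{\|W_{ij}\|_{L_{4/3}}^2}{\Delta_{ij}}\ge\gamma\Psi .
\end{equation}
Then $\E\,\Gamma(A+W)\ge c\,\Psi$, where $c>0$ depends only on $\gamma$ and the constants in (\ref{w1})--(\ref{w3}).
\end{proposition}

\begin{proof}
Define $m(k)\in\mathbb Z$ by $2^{m(k)-1}<h_k\le2^{m(k)}$. Put $b_{ij}=2^{-\max(m(i),m(j))}$ and $Z=(b_{ij}W_{ij})_{i,j}$. By (\ref{hk}), $1/2\le b_{ij}\Delta_{ij}\le2$.

We first bound $\|Z\|$. Let $T_m=\{k:h_k\le2^m\}$. The part of $Z$ with $m(i)\ge m(j)$ consists of disjoint row blocks, indexed by $m=m(i)$. The block with index $m$ is $2^{-m}$ times a submatrix of $W_{T_m}$, padded with zeros. The remaining part of $Z$ has the same structure with column blocks. Hence $\|Z\|^2\le4\sum_m4^{-m}\|W_{T_m}\|^2$. For $k\in T_m$ we have $a_k+N\le w+2^m$. So (\ref{sub}) gives
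\[
\E\|Z\|^2\lesssim\sum_m4^{-m}|T_m|(w+2^m)\lesssim\sum_k\Big(\frac w{h_k^2}+\frac1{h_k}\Big)\le1+\sqrt{M/w}\le2 .
\]

For $t\ge1$ let $\Omega=\{\|Z\|\le t\}$, so that $\P(\Omega^c)\lesssim t^{-2}$. By H\"older's inequality,
\[
\|W_{ij}\|_{L_{4/3}}^2\le2\,\E\big(W_{ij}^2\one_\Omega\big)+2\,\E W_{ij}^2\;\P(\Omega^c)^{1/2}.
\]
Since $\E W_{ij}^2\lesssim v_{ij}$, we can fix $t$, depending only on $\gamma$ and the admissibility constants, such that the last term is at most $\gamma v_{ij}/2$. Then (\ref{nondeg}) shows that $Y:=\one_\Omega\sum_{i,j}b_{ij}W_{ij}^2$ satisfies $\E Y\ge\gamma\Psi/8$.

Let $B=\one_\Omega Z/(2t)$. Then $\|B\|\le1/2$, and
\[
\langle W_{IJ},B\rangle=\frac Y{2t},\qquad\mathcal Q_A(B)=\sum_{i,j}(a_i-a_j)B_{ij}^2\le\frac Y{2t^2}.
\]
Lemma \ref{detlower} for $A-\overline W$ and $B$ gives $2\mathcal Q_W(B)\le2\mathcal Q_A(B)+\Gamma(A-\overline W)$. The same lemma for $A+W$ and $\theta B$, with $0<\theta\le1/4$, then yields
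\[
\Gamma(A+W)\ge\frac{\theta Y}t-4\theta^2\mathcal Q_A(B)-\theta^2\Gamma(A-\overline W)\ge\frac{\theta Y}{2t}-\theta^2\Gamma(A-\overline W).
\]
By Proposition \ref{upper}, the expectation is at least $(\theta\gamma/(16t)-c_1\theta^2)\Psi$ for some constant $c_1$. Choose $\theta$ small enough.
\end{proof}

\subsection{The size of a single entry}
We return to the matrix $W$ of (\ref{rep}). Fix $i,j$, let $u$ and $y$ be the corresponding columns of $U$, and put $s=s_{ij}=\sum_lu_l^2y_l^2$. Then
\[
W^{(1)}_{ij}=\langle E,\,yu'C+uy'C\rangle,\qquad W^{(2)}_{ij}=\sum_k\sum_{l<m}(u_ly_m+u_my_l)E_{lk}E_{mk},\qquad W^{(3)}_{ij}=\sum_{l,k}u_ly_l(E_{lk}^2-1).
\]
Since $u\perp y$, the three variances are $a_i+a_j$, $N(1-2s)$ and at most $\kappa Ns$. In particular $s\le1/2$. The term $W^{(2)}_{ij}$ is orthogonal to every function of a single entry of $E$, so
\begin{equation}\label{corr}
\E\big(W_{ij}W^{(2)}_{ij}\big)=N(1-2s).
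\end{equation}
We use the inequality $\|W_{ij}\|_{L_{4/3}}\ge\E(W_{ij}\tau)/\|\tau\|_{L_4}$ with three choices of $\tau$.

(a) Let $a_i\ge4\kappa N$ and $\tau=W^{(1)}_{ij}$. Then $\E(W_{ij}\tau)\ge a_i+a_j-\sqrt{\kappa N(a_i+a_j)}\ge(a_i+a_j)/2$. As $\tau$ is a linear form, $\|\tau\|_{L_4}\lesssim\sqrt{a_i+a_j}$. Hence $\|W_{ij}\|^2_{L_{4/3}}\gtrsim v_{ij}$.

(b) Let $a_i<4\kappa N$, so that $v_{ij}\sim N$, and let $\tau=W^{(2)}_{ij}$. By (\ref{w2}), $\|\tau\|_{L_4}\lesssim\sqrt N$. So (\ref{corr}) gives $\|W_{ij}\|^2_{L_{4/3}}\gtrsim(1-2s)^2v_{ij}$.

(c) Let $a_i<4\kappa N$ and $\nu>0$. By $L_1$--$L_\infty$ duality, there are functions $\phi_{lk}$ of $E_{lk}$ with $|\phi_{lk}|\le1$, $\E\phi_{lk}=\E(\phi_{lk}E_{lk})=0$ and $\E(\phi_{lk}E_{lk}^2)\ge\nu$. Take $\tau=W^{(2)}_{ij}+\sum_{l,k}u_ly_l\phi_{lk}$. Then $\|\tau\|_{L_4}\lesssim\sqrt N$ and $\E(W_{ij}\tau)\ge N(1-2s+\nu s)\ge\nu N/2$. Hence $\|W_{ij}\|^2_{L_{4/3}}\gtrsim\nu^2v_{ij}$.

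\subsection{Conclusion}
Part (iii) follows from (a), (c) and Proposition \ref{lower}.

For part (ii), constants may depend on $\rho$. If $a_r\ge4\kappa N$, then (a) applies to all pairs, and (\ref{nondeg}) holds. So let $a_r<4\kappa N$. Then $w\lesssim M$, and $\Psi\lesssim r(M-r)$ by (\ref{equiv}) and Lemma \ref{shift}(i).

Suppose first that $M\ge3$. The numbers $p_l=\sum_iU_{li}^2$ add up to $r$, so
\[
\sum_{i,j}s_{ij}=\sum_lp_l(1-p_l)\le r(M-r)/M .
\]
By (a), (b), (\ref{equiv}) and Jensen's inequality,
\[
\sum_{i,j}\frac{\|W_{ij}\|_{L_{4/3}}^2}{\Delta_{ij}}\gtrsim\sum_{i,j}(1-2s_{ij})^2\ge r(M-r)\Big(1-\frac2M\Big)^2\gtrsim\Psi .
\]
Proposition \ref{lower} applies again.

Finally, let $M=2$. Then $r=1$, $N\le2\rho$ and $\|C\|^2\le4\kappa N$, and we need $\delta_C\gtrsim1$. The laws with mean $0$, variance $1$ and fourth moment at most $\kappa$ form a weakly compact set on which squares are uniformly integrable. For each $N$, the quantity $\E\hat\lambda_1^2-\lambda_1^2-N$ is therefore continuous in $C$ and in the laws of the entries, and it attains its minimum. It suffices to exclude $\delta_C=0$.

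If $\delta_C=0$, the first column $u$ of $U$ is almost surely a leading eigenvector of $XX'$. Then $W_{12}=0$, and (\ref{corr}) gives $s=1/2$, that is, $|u_1|=|u_2|$. The identity $W_{12}=0$ now reads $\sum_k(X_{1k}^2-X_{2k}^2)=0$. By independence, every $X_{lk}^2$ is almost surely constant. Having variance $1$, each $X_{lk}$ takes two values of opposite sign and equal modulus. So the inner product of the two rows of $X$ takes both signs with positive probability. According to this sign, the leading eigenspace of $XX'$ is spanned by $(1,1)'$ or by $(1,-1)'$. It cannot contain $u$ in both cases, a contradiction. \qed

\section{Proof of Theorem \ref{cov}}\label{proofcov}

We may assume $\Sigma=A$ is diagonal. Write $\hat\Sigma=A^{1/2}GG'A^{1/2}/n=A+W$ with a standard Gaussian $M\times n$-matrix $G$. Then $\delta^{\mathrm{cov}}=\E\,\Gamma(\hat\Sigma)$. Denote the two terms in the theorem by $\delta_*$ and $\Phi_T$. If $r+1\in T$, then $\Phi_T$ is the quantity $\Phi$ of Section \ref{gaps} for the sequence $(a_k)_{k\in T}$. Otherwise $\Phi_T=0$.

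\emph{Lower bound.} Inequality (\ref{row}) for the matrix $A^{1/2}G/\sqrt n$ gives $\delta^{\mathrm{cov}}\ge\delta_*$. So we may assume $r+1\in T$. If $|T|>n$, Lemma \ref{shift}(i) gives $\Phi_T\le2r|T\cap J|a_r/n\le4\delta_*$.

Let $|T|\le n$, and rescale so that $a_r=n$. Then $w=a_r+n$. The matrix $W_T$ is $(GG'-n)_T$, multiplied on both sides by the diagonal matrix $(A_T/n)^{1/2}$, whose entries lie in $[2^{-1/2},2^{1/2}]$. Proposition \ref{weighted} with $C=0$ shows that $W_T$ is admissible for $A_T$ and $N=n$. For $i,j\in T$, estimate (b) of Section \ref{prooflower} with $C=0$, $U=\id$ and $s=0$ gives $\|W_{ij}\|_{L_{4/3}}^2\gtrsim n\gtrsim v_{ij}$. Restrict the maximum defining $\Gamma(\hat\Sigma)$ to projections that agree with $\id_r$ outside $T\times T$. Proposition \ref{lower} then yields $\delta^{\mathrm{cov}}\gtrsim\Phi_T$.

\emph{Upper bound.} We use the following bound of Koltchinskii and Lounici (2017). If $\hat R$ is the empirical covariance matrix of $n$ independent $\mathcal N(0,R)$ vectors, then
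\begin{equation}\label{KL}
\|\hat R-R\|_{L_4}\lesssim\big(\|R\|\tr R/n\big)^{1/2}+\tr R/n .
\end{equation}
Let $\Omega=\{\|(GG')_I/n-1\|\le1/3\}$. By (\ref{KL}), $\P(\Omega^c)\lesssim r/n$. Since $\Gamma(\hat\Sigma)\le\tr\hat\Sigma_J$ and $\hat\Sigma_J$ is independent of $\Omega$, the event $\Omega^c$ contributes $O(\delta_*)$.

If $r+1\in T$, modify $(a_k)_{k\in T}$ as in Lemma \ref{shift}(ii). Put $\tilde a_k=a_k$ for all other indices, and let $d_{ij}=(\tilde a_i-\tilde a_j)/3$. Then $d_{ij}\ge(a_i-a_j)/3$. This is at least $a_i/6$ unless both indices lie in $T$, in which case $d_{ij}\ge(a_i-a_j+\eta_T)/6$ and $a_ia_j/n\le w$. Therefore
\begin{equation}\label{sumcov}
\sum_{i,j}\frac{a_ia_j}{n\,d_{ij}}\lesssim\delta_*+\Phi_T .
\end{equation}
By Lemma \ref{detupper},
\[
\Gamma(\hat\Sigma)\le4\Phi_T+\sum_{i,j}\frac{W_{ij}^2}{d_{ij}}+\sum_i\mu_+\big(W_J-\diag(d_{ij})_{j\in J}\big)+\sum_j\mu_+\big(-W_I-\diag(d_{ij})_{i\in I}\big).
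\]
The first sum is covered by (\ref{sumcov}), because $\E W_{ij}^2=a_ia_j/n$.

Fix $i$. Put $m=n^{-1}\sum_j(a_j+a_ia_j/d_{ij})$ and $R=\diag(a_j/(d_{ij}+t))_{j\in J}$. Then $\|R\|\le a_i/t$ and $\tr R/n\le\min(m/a_i,m/t)$. As in Lemma \ref{edge}, the $i$-th term exceeds $t$ only if $\|\hat R-R\|>1$, where $\hat R=R^{1/2}(GG')_JR^{1/2}/n$. For $t\ge m$ this has probability $O(m^2/t^2)$ by (\ref{KL}). So the $i$-th term has expectation $O(m)$.

Fix $j$. On $\Omega$ we have $-W_I\preceq A_I/3$, so the $j$-th term is at most $a_j$. Put $m=n^{-1}\sum_ia_ia_j/d_{ij}$ and $R=\diag(a_i/(d_{ij}+t))_{i\in I}$. For $0<t\le a_j$, we have $\|R\|\le4a_j/t$ and $\tr R/n\le m/a_j\le m/t$. The same argument bounds the tail probability by $O(m^2/t^2)$ for $m\le t\le a_j$. So the $j$-th term, restricted to $\Omega$, has expectation $O(m)$.

Summing over $i$ and $j$ and using (\ref{sumcov}) completes the proof. \qed

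\end{document}
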